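# On first-order equations of least degree for the group P(1,n) and on redundant components in five-dimensional Minkowski space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fushchych and Krivsky [1] identified the representations of $P(1,4)$ carried by the Dirac and Kemmer–Duffin equations. All of them have $s+t\le1$. Here the converse problem is solved for every massive irreducible representation of $P(1,n)$, $n\ge3$. A first-order equation is constructed whose matrices obey an algebra $B_0^\nu(B_0^2-1)=0$ with the least possible $\nu$. For Lagrangian equations this value is $|2\lambda_1-1|$, where $\lambda$ is the highest weight of the little-group representation. Without a Lagrangian it can be lowered only in even space-time dimension, and the exact minimum is found there too.

For $P(1,4)$ it follows that no labels $(s,t)$ beyond those of ref. [1] admit an equation of Dirac or Kemmer–Duffin type. The least number of components is determined for all $(s,t)$ up to an absolute constant factor.

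## 1. Introduction

The problem is set by three conventions.

(i) Let $V=\mathbb C^{n+1}$, $n\ge3$, be complexified Minkowski space, with $p^2=p_0^2-p_k^2$ and unit time vector $e_0$. Let $G=\mathrm{Spin}(n+1,\mathbb C)$, and let $K=\mathrm{Spin}(n,\mathbb C)$ be the stabilizer of $e_0$. We consider equations

$$(B(p)-\varkappa)\Phi=0,\qquad B(p)=B^\mu p_\mu,\qquad p_\mu=i\partial_\mu,\qquad \varkappa>0, \tag{1}$$

where $\Phi$ takes values in a finite-dimensional $G$-module $F$ and $gB(p)g^{-1}=B(gp)$. The equation is *Lagrangian* if the $B^\mu$ are self-adjoint for a nondegenerate Lorentz-invariant Hermitian form on $F$.

(ii) The mass is unique, that is, $B_0=B(e_0)$ obeys Harish-Chandra's condition [2]

$$B_0^\nu(B_0^2-1)=0. \tag{2}$$

We call the least such $\nu\ge0$ the *index*. It is $0$ for the Dirac equation and $1$ for the Kemmer–Duffin equations. It governs the growth of the propagator:

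$$(\varkappa-B(p))^{-1}=\sum_{k=0}^{\nu-1}\frac{B(p)^k}{\varkappa^{k+1}}+\frac{B(p)^\nu(\varkappa+B(p))}{\varkappa^\nu(\varkappa^2-p^2)}. \tag{3}$$

(iii) The equation is *of type* $\lambda$ if $\ker(B_0-1)$ is the irreducible $K$-module $W_\lambda$ of highest weight $\lambda=(\lambda_1,\dots,\lambda_r)$, $r=\lfloor n/2\rfloor$. A complex rotation reversing $e_0$ shows that $\ker(B_0+1)\cong W_{\lambda'}$. Here $\lambda'=\lambda$ for odd $n$, and $\lambda'=(\lambda_1,\dots,\lambda_{r-1},-\lambda_r)$ for even $n$. The solutions therefore realize $D^+(\lambda)\oplus D^-(\lambda')$. For $n=4$ and $\lambda=(s+t,s-t)$ this is $D^+(s,t)\oplus D^-(t,s)$.

Put

$$\sigma=\lambda_1\quad(n\text{ even}),\qquad \sigma=\lambda_1-\lambda_r\quad(n\text{ odd}). \tag{4}$$

We prove three statements.

**A.** *Lagrangian equations of every type $\lambda$ exist, and their least index is $|2\lambda_1-1|$.*

**B.** *The least index of all equations of type $\lambda$ is $0$ if $\lambda_1=\frac12$, and $|2\sigma-1|$ otherwise.*

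**C.** *For $n=4$ put*

$$N(s,t)=(s+t+1)^2\,(|s-t|+1)\,(2s+1)(2t+1). \tag{5}$$

*There are absolute constants $c_1,c_2>0$ such that every equation of type $(s+t,s-t)$ has at least $c_1N(s,t)$ components, and some Lagrangian equation of this type has at most $c_2N(s,t)$.*

For $n=3$ the index has a long history, summarized in ref. [3]. Umezawa and Visconti [4] proposed $\nu=2s-1$, with $s$ the highest spin in $\Phi$. Glass [5] exceeded this value, and Hurley [6] obtained $\nu=1$ for every spin. No formula in terms of spin holds for all equations [7], so the meaningful question concerns the minimum. The values which A and B give at $n=3$ are these classical ones.

In higher dimensions the Singh–Hagen Lagrangians [8] have been extended to mixed symmetry [9, 10], and the propagators of symmetric fields are known [11]. Sharapov and Shcherbatov [12] reduced the number of auxiliary fields for symmetric tensors by admitting higher derivatives. These works give constructions. We know of no earlier determination of the minima in A–C for $n\ge4$.

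In sect. 2 the matrices $B^\mu$ are realized for arbitrary $n$, and the lower bounds in A and B are derived. Sects. 3 and 4 construct equations attaining them. Sect. 5 returns to $P(1,4)$ and proves C.

## 2. Realizations of the matrices $B^\mu$ for the group $P(1,n)$

We use the method of Gelfand and Yaglom [13]. To highest weights $\omega$ of $K$ and $\Lambda$ of $G$ attach the labels

$$l_j=\omega_j+\tfrac n2-j,\qquad L_i=\Lambda_i+\tfrac{n+1}2-i .$$

The irreducible $G$-module $V_\Lambda$ contains $W_\omega$ at most once. It does so exactly when $L_i-l_j\in\frac12+\mathbb Z$ and

$$L_1>l_1>\dots>L_r>|l_r|\quad(n=2r),\qquad L_1>l_1>\dots>l_r>|L_{r+1}|\quad(n=2r+1). \tag{6}$$

For fixed $\omega$, each $L_i$ thus ranges independently over an interval. Define

$$q_h(\omega)=\prod_{j=1}^r(h^2-l_j^2),\qquad x(\omega)=\prod_{j=1}^r l_j. \tag{7}$$

A nonzero vector operator between two irreducible $G$-modules is unique up to a factor. It exists in just two cases, and the Gelfand–Tsetlin formulae [14] give its time component on a common $W_\omega$:

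- One label $L_i$ changes by $\pm1$. The time component is $|q_h(\omega)|^{1/2}$, where $h$ is the mean of the two values of $L_i$.
- The number $n$ is even, the two weights coincide, and $\Lambda_r>0$. The time component is $x(\omega)$.

In the first case $q_h(\omega)$ is nonzero, has sign $(-1)^{i-1}$, and does not depend on the other $L$'s. We may therefore rescale the embeddings $W_\omega\to V_\Lambda$ and the operators so that raising acts by $1$ and lowering by $q_h(\omega)$.

Split $F$ into irreducible summands, called *fields*. A covariant $B(p)$ is then the same as a choice of numbers $c_{\beta\alpha}$, one for each allowed step from a field $\alpha$ to a field $\beta$. Form the matrix

$$A_{\beta\alpha}(l)=c_{\beta\alpha}\times\begin{cases}1&\text{for a raising step},\\ q_h&\text{for a lowering step},\\ x&\text{for a step between equal weights},\end{cases} \tag{8}$$

with all other entries zero. It is polynomial in $l$. The block $B[\omega]$ by which $B_0$ acts on the copies of $W_\omega$ is the principal submatrix of $A(\omega)$ on the fields containing $\omega$. In an equation of type $\lambda$, the blocks with $\omega\ne\lambda,\lambda'$ are nilpotent.

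An entry of $A^k$ is a sum over walks of $k$ steps. Suppose a walk begins and ends at fields containing $\omega$ but visits a field which does not. Then some $L_i$ leaves its interval (6) and returns. One of the two crossings is a lowering step with $h=\pm l_j$, so the walk contributes zero at $\omega$. This has two consequences.

(a) The entries of $B[\omega]^k$ equal the corresponding entries of $A(\omega)^k$.

(b) Let $A_S$ be the principal submatrix on a set $S$ of fields. The spectrum of $A_S(\omega)$ is the union of the spectra of its submatrices on the fields which do and do not contain $\omega$. Indeed, the traces of all powers add.

We also need an interpolation property of Cayley–Bacharach type. *Let $Y_1,\dots,Y_r\subset\mathbb C$ be disjoint finite sets. If a symmetric polynomial $f$, of degree at most $m$ in each variable, is nonzero at exactly one point of $Y_1\times\dots\times Y_r$, then*

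$$m\ge\sum_j(|Y_j|-1). \tag{9}$$

To prove it, put $Y=\bigcup Y_j$ and $R(z)=\prod_{y\in Y}(z-y)$. Sum the antisymmetric function

$$f(y)\prod_{i<j}(y_i-y_j)\Big/\prod_jR'(y_j)$$

over $Y_1\times\dots\times Y_{r-1}\times Y$. The terms with $y_r\in Y_j$, $j<r$, cancel, so the sum is nonzero. But $\sum_{z\in Y}g(z)/R'(z)=0$ for every polynomial $g$ of degree below $|Y|-1$. Summing first over $y_r$ gives $m+r-1\ge|Y|-1$, which is (9).

We take for $Y_j$ the values of $y_j=l_j^2$ allowed by (6) in a given $V_\Lambda$. The point $y$ determines $\omega$ up to $\omega\to\omega'$, and

$$\sum_j(|Y_j|-1)=\begin{cases}\lfloor\Lambda_1\rfloor,&n\text{ even},\\ \Lambda_1-|\Lambda_{r+1}|,&n\text{ odd}.\end{cases} \tag{10}$$

This is at least $\lfloor\sigma\rfloor$ when $V_\Lambda$ contains $\lambda$.

Now take an equation of type $\lambda$ and index $\nu$. Let $P_\pm$ be the spectral projectors of $B_0$ for $\pm1$. Choose $k\in\{\nu,\nu+1\}$ with $k\equiv2\sigma\pmod 2$, so that $B_0^k=P_++(-1)^kP_-$. If $k$ is odd, then $n$ is even and $\lambda$ is half-integral, so $\lambda'\neq\lambda$. In either case $\operatorname{tr}B[\lambda]^k\ne0$.

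Some field containing $\lambda$ therefore has a nonzero diagonal entry in $A(\lambda)^k$. By (a), this entry vanishes at all other weights of that field except $\lambda'$. A closed walk has equally many raising and lowering steps. Hence the entry is $f(y)$ for even $k$ and $xf(y)$ for odd $k$, with $f$ symmetric of degree at most $\lfloor k/2\rfloor$ in each variable. Since $x\ne0$ on half-integral weights, (9) and (10) give $\lfloor k/2\rfloor\ge\lfloor\sigma\rfloor$. By the choice of parity $k\ge2\sigma$, and so

$$\nu\ge2\sigma-1. \tag{11}$$

Suppose next that $\sigma=0$ and $\nu=0$. Then $F$ consists of two copies of $W_\lambda$ over $K$. By (6), each field has weight $(\lambda_1,\dots,\lambda_1,\pm\lambda_1)$. No vector operator connects these fields unless $\lambda_1=\frac12$. Hence $\nu\ge1$ when $\sigma=0$ and $\lambda_1\neq\frac12$.

Finally let $n$ be odd and the equation Lagrangian. The Hermitian dual of a finite-dimensional Lorentz module is its twist by the Cartan involution, here conjugation by a reflection. The form therefore pairs fields of weight $\Lambda$ only with fields of weight $\bar\Lambda=(\Lambda_1,\dots,\Lambda_r,-\Lambda_{r+1})$.

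Choose $\Lambda$ such that the irreducible module $\operatorname{im}P_+$ projects nontrivially, hence injectively, to the fields of weight $\Lambda$. Reflecting a space axis if necessary, assume $\Lambda_{r+1}\ge0$. Since $\ker P_+=(\operatorname{im}P_+)^\perp$, the projector $P_+$ does not kill all fields of weight $\bar\Lambda$. So

$$2P_+=B_0^\nu+B_0^{\nu+1}$$

has an entry from a field $\bar\Lambda$ to a field $\Lambda$ which is nonzero exactly at $\omega=\lambda$. These two fields contain the same weights $\omega$. A walk between them of length at most $\nu+1$ has at most $\frac12(\nu+1)-\Lambda_{r+1}$ lowering steps. Now (9) and (10) give $\frac12(\nu+1)\ge\Lambda_1$, whence

$$\nu\ge2\lambda_1-1. \tag{12}$$

Thus none of the values in A and B can be lowered.

## 3. The Lagrangian equations

For $\lambda=0$ the scalar Kemmer–Duffin equation, with $F=\mathbb C\oplus V$ and $B(p)(\varphi,v)=(p\cdot v,\varphi p)$, is Lagrangian of index $1$. Let $\lambda\neq0$.

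We first write an equation of index $0$ on a vector bundle over $\mathbb P=\mathbb P(V)$. We then make the bundle trivial in $2\lambda_1-1$ steps, each raising the index by at most one. The link between linear matrices and sheaves with trivial direct image comes from the theory of Ulrich sheaves [15]. Each step is an exchange $\beta\alpha\to\alpha\beta$, as in Williams's shift equivalence [16].

A bundle $\mathcal V$ on $\mathbb P$ is *regular* if $H^i(\mathcal V(-i))=0$ for all $i>0$. We use the following standard facts [17, sect. 1.8], [18]:

- A regular bundle is generated by its sections and stays regular after twisting by $\mathcal O(1)$.
- Extensions and tensor products of regular bundles are regular.
- The bundles $\Omega^j(j+1)$, $0\le j\le n$, are regular.

Directly from the definition,

$$\operatorname{Ext}^1(\mathcal A,\mathcal B)=0\quad\text{if }\mathcal A^*\otimes\mathcal B(1)\text{ is regular}. \tag{13}$$

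All bundles and maps below are $G$-equivariant. Since $G$ is reductive, invariant extension classes give equivariant extensions, and any lift or extension of an equivariant map can be averaged to an equivariant one.

Let $\mathcal V^\dagger$ be the algebraic bundle whose fibre at $[p]$ is the antidual of the fibre of $\mathcal V$ at $[\bar p]$. Its twists have the same cohomology dimensions as those of $\mathcal V^*$. A *system of width* $w\ge0$ consists of a regular bundle $\mathcal V$, a map $\theta:\mathcal V(-1)\to\mathcal V$, and an isomorphism $\eta:\mathcal V\to\mathcal V^\dagger(w)$, such that

$$\eta^\dagger=\eta,\qquad \theta^\dagger\eta=\eta\theta. \tag{14}$$

In particular $\mathcal V^*(w)$ is regular. The type and index of a system are defined as in sect. 1, from the endomorphism $\theta(e_0)$ of the fibre at $[e_0]$.

*A system of width $0$ is a Lagrangian equation.* Indeed, $\mathcal V\cong\mathcal V^\dagger$ forces $\det\mathcal V\cong\mathcal O$. Choose sections forming a basis at one point. Their exterior product is a nonzero constant, so they form a basis everywhere. Then $\mathcal V=F\otimes\mathcal O$, the map $\theta$ is a linear matrix $B(p)$, and $\eta$ is an invariant Hermitian form.

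*There is a system of type $\lambda$, index $0$ and width $2\lambda_1-1$.* Let $Q\subset\mathbb P(V\oplus\mathbb C)$ be the quadric $z^2=p^2$. It is homogeneous under $\mathrm{Spin}(n+2,\mathbb C)$, and forgetting $z$ gives a double covering $\pi:Q\to\mathbb P$.

For $k\in\lambda_1+\mathbb Z$, let $\mathcal E_k$ be the irreducible homogeneous bundle with fibre $W_\lambda$ at $[e_0,1]$ and determinant $\mathcal O(k\dim W_\lambda)$. Then $\mathcal E_k(1)=\mathcal E_{k+1}$. List the $n$ numbers $\pm l_j(\lambda)$, together with $0$ when $n$ is odd. Bott's theorem [18] says that $H^i(Q,\mathcal E_k)$ can be nonzero only if exactly $i$ members of this list exceed $k+n/2$.

Take $k=\lambda_1-i$ with $i>0$, and put $u=k+n/2=l_1+1-i$. The members exceeding $u$ occupy distinct places among the $i-1$ numbers $u+1,\dots,l_1$, apart from at most one surplus zero. This surplus occurs only if $u<0$ and either $n$ is even with $l_r=0$, or $n$ is odd with $\lambda$ integral. To have $i$ members, the surplus must occur and every place must be filled. That forces $\lambda=0$. Hence $\mathcal V=\pi_*\mathcal E_{\lambda_1}$ is regular.

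Let $\theta$ be multiplication by $z$. Then $\theta^2=p^2$, and the eigenspace of $\theta(e_0)$ for $+1$ is $W_\lambda$.

The point $[e_0,1]$ is real for $\mathrm{Spin}(1,n+1)$. Its stabilizer acts on the fibre by a unitary representation of $\mathrm{Spin}(n)$ times a real character of the boosts. Hence $\mathcal E_k^\dagger\cong\mathcal E_{-k}$, and the scalar product of $W_\lambda$ gives a nondegenerate Hermitian form on $\mathcal E_{\lambda_1}$ with values in $\mathcal O_Q(2\lambda_1)$.

Compose this form with the functional "coefficient of $z$" on $\pi_*\mathcal O_Q=\mathcal O\oplus z\,\mathcal O(-1)$. The pairing defined by the functional has matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in the basis $1,z$, so it is nondegenerate everywhere. We obtain a nondegenerate Hermitian form on $\mathcal V$ with values in $\mathcal O(2\lambda_1-1)$, for which $z$ is self-adjoint. This is the required $\eta$.

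*In a system of width $w\ge1$, the map $\theta$ factors as*

$$\mathcal V(-1)\xrightarrow{\ f\ }\mathcal U\xrightarrow{\ g\ }\mathcal V,\qquad \mathcal U\text{ and }\mathcal U^*(w-1)\text{ regular}. \tag{15}$$

For $w=1$ let $g$ be the evaluation map from $\mathcal U=H^0(\mathcal V)\otimes\mathcal O$, with kernel $\mathcal M$. The cohomology sequence shows that $\mathcal M(1)$ is regular. So is $\mathcal V^*(1)$. By (13), $\operatorname{Ext}^1(\mathcal V(-1),\mathcal M)=0$, and $\theta$ lifts to $\mathcal U$.

For $w\ge2$ put $\mathcal C=\bigoplus_{i=1}^n\Omega^{i-1}(i)$. Both $\mathcal C$ and $\mathcal C^*(1)\cong\bigoplus_{j=1}^n\Omega^j(j+1)$ are regular. By (13), $\operatorname{Ext}^1(\mathcal C,\cdot)$ vanishes on regular bundles, in particular on $\mathcal C$ and $\mathcal V$. Take the universal extension, whose class is the identity:

$$0\to\mathcal V(-1)\xrightarrow{\ f\ }\mathcal U\to\operatorname{Ext}^1(\mathcal C,\mathcal V(-1))\otimes\mathcal C\to0. \tag{16}$$

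Then $\operatorname{Ext}^1(\mathcal C,\mathcal U)=0$, and $\theta$ extends to a map $g:\mathcal U\to\mathcal V$. The bundles $\mathcal U(1)$ and $\mathcal U^*(w-1)$ are regular, being extensions of regular bundles.

To see that $\mathcal U$ itself is regular, use for $1\le j<i\le n$ the sequences

$$0\to\Omega^j(i)\to\textstyle\bigwedge^jV^*\otimes\mathcal O(i-j)\to\Omega^{j-1}(i)\to0 .$$

Regularity of $\mathcal U(1)$ gives $H^{i-j+1}(\mathcal U(j-i))=0$. Hence the connecting maps

$$\operatorname{Ext}^{i-j}(\Omega^j(i),\mathcal U)\to\operatorname{Ext}^{i-j+1}(\Omega^{j-1}(i),\mathcal U)$$

are onto. So $H^i(\mathcal U(-i))$ is a quotient of $\operatorname{Ext}^1(\Omega^{i-1}(i),\mathcal U)=0$. This proves (15).

We can now lower the width. Put $\mathcal V'=\mathcal U\oplus\mathcal U^\dagger(w-1)$, which is regular. Let $\eta':\mathcal V'\to\mathcal V'^\dagger(w-1)$ interchange the two summands, and define

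$$\alpha=(f,\tfrac12g^\dagger\eta):\mathcal V(-1)\to\mathcal V',\qquad \beta=\eta^{-1}\alpha^\dagger\eta':\mathcal V'\to\mathcal V,\qquad \theta'=\alpha\beta. \tag{17}$$

By (14), $\eta\beta\alpha=\frac12(\theta^\dagger\eta+\eta\theta)=\eta\theta$, so $\beta\alpha=\theta$. The map $\eta'\theta'=\eta'\alpha\eta^{-1}\alpha^\dagger\eta'$ is Hermitian, so we have a system of width $w-1$. At $e_0$,

$$\theta'^{\,\nu+1}(\theta'^2-1)=\alpha\,\theta^\nu(\theta^2-1)\,\beta=0 .$$

Moreover, $\alpha$ and $\beta$ restrict to mutually inverse $K$-isomorphisms between the eigenspaces for $+1$. The type is unchanged and the index has grown by at most one.

Thus $2\lambda_1-1$ steps yield a Lagrangian equation of type $\lambda$ and index at most $2\lambda_1-1$. With sect. 2 this proves A. It also proves B when $n$ is even, when $\lambda_r=0$, and when $\lambda_1=\frac12$.

## 4. The Hurley-type equations

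It remains to treat $n=2r+1$ with $\delta=\lambda_r>0$. In four dimensions the low index of Hurley's equations comes from chiral fields, which also underlie ref. [19]. For general $n$ we use the fact that the labels $l_j,L_i$ do not change when a shift of all weights is traded for a shift of the dimension.

Put $\tilde n=n+2\delta$. For a weight $\omega$ of $K$ with integers $\omega_j-\delta\ge0$, let

$$\tilde\omega=(\omega_1-\delta,\dots,\omega_r-\delta,0,\dots,0).$$

This is a weight of $\mathrm{Spin}(\tilde n)$, and at least one zero is appended. By A there is a $P(1,\tilde n)$-invariant equation of type $\tilde\lambda$ and index $|2\sigma-1|$.

Keep those of its fields whose weights $\tilde\Lambda$ are integral and vanish beyond place $r+1$. Replace each by the $G$-module of weight

$$\Lambda=(\tilde\Lambda_1+\delta,\dots,\tilde\Lambda_{r+1}+\delta). \tag{18}$$

Then $L_i=\tilde L_i$ for $i\le r+1$, and $l_j=\tilde l_j$ for $j\le r$. By (6):

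- every weight $\omega$ in a new field has $\omega_r\ge\delta$, so $\tilde\omega$ is defined;
- every old field containing $\tilde\omega$ has been kept;
- a kept field contains $\tilde\omega$ exactly when its replacement contains $\omega$.

Furthermore,

$$\tilde q_h(\tilde\omega)=\gamma_h\,q_h(\omega),\qquad \gamma_h=\prod_{r<j\le\tilde n/2}\Big(h^2-\big(\tfrac{\tilde n}2-j\big)^2\Big), \tag{19}$$

with $\gamma_h$ independent of $\omega$. When $\tilde n$ is even we also have $\tilde x(\tilde\omega)=0$.

Define the new equation through (8). Retain the raising coefficients, multiply the lowering coefficients by $\gamma_h$, and drop the steps between equal weights. Then $B[\omega]=\tilde B[\tilde\omega]$ for every $\omega$ that occurs, including $\lambda$. The new equation therefore has type $\lambda$ and index at most $|2\sigma-1|$. This completes the proof of B.

Thus *an equation of type $\lambda$ with $B_0^3=B_0$ exists if and only if $\sigma\le1$.* For $P(1,4)$ this means $s+t\le1$, that is,

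$$(s,t)=(0,0),\ (\tfrac12,0),\ (0,\tfrac12),\ (\tfrac12,\tfrac12),\ (1,0),\ (0,1).$$

These are precisely the labels met in ref. [1]. For all others the least index is $2(s+t)-1\ge2$.

For odd $n$ the list is infinite. For example, in six dimensions (18) with $\delta=\frac12$ turns the Proca equation into one on

$$V_{(3/2,\,1/2,\,1/2)}\oplus V_{(3/2,\,3/2,\,1/2)}.$$

It has $20+36$ components and describes spin $\frac32$ alone, with $B_0^3=B_0$. By A, every Lagrangian equation of this type has $\nu\ge2$.

## 5. Redundant components in the $P(1,4)$ scheme

Let $n=4$. Replacing $B$ by $-B$ interchanges $s$ and $t$, so assume $s\ge t$. The labels of $\lambda$ are $a=s+t+1$ and $b=s-t$. Weyl's formula and (5) give

$$\dim V_\Lambda=\tfrac23L_1L_2(L_1^2-L_2^2),\qquad N_0\le N(s,t)\le2N_0,\qquad N_0=a^3(b+1)(a-b). \tag{20}$$

We first construct a Lagrangian equation with $O(N_0)$ components. As in ref. [12], we pass through a higher-order operator on few fields.

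Let $C$ be the sum of the modules with labels $(a\pm\frac12,b\pm\frac12)$, the signs being independent and only pairs with $L_1>L_2>0$ being kept. By (20),

$$\dim C\le16a^2(b+1)(a-b).$$

The weights $\lambda,\lambda'$ occur only in the summand $(a+\frac12,b+\frac12)$. Grade $C$ by the parity of the number of minus signs.

Let $d_i$ and $d_i^+$ be the first-order operators on $C$ which lower and raise $L_i$, normalized as in sect. 2. Give $d_2$ and $d_2^+$ an extra minus sign where $L_1=a-\frac12$. Let $X$ be the vector operator with time component $x$ on each summand. It is zero where $\Lambda_2=0$.

All identities can be checked on the block of a weight $\omega$ at $p=Ee_0$. By (6), the summands containing $\omega$ form a vertex, an edge or the whole of a square. If the first direction is missing then $q_a(\omega)=0$, and if the second is missing then $q_b(\omega)=0$. Hence the only nonzero anticommutators among the $d_i,d_i^+$ are

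$$Q_1=\{d_1,d_1^+\}=E^2q_a(\omega),\qquad Q_2=\{d_2,d_2^+\}=E^2q_b(\omega). \tag{21}$$

The operators $Q_1,Q_2,X,p^2$ are scalar on each block, so they commute with all the others.

If $b>0$, put $\xi=X/(ab)$ and $U=\xi^2$. If $b=0$, put $\xi=U=p^2$. The functions $q_h$ span the three-dimensional space with basis $1,\ l_1^2+l_2^2,\ x^2$. The elements of this space vanishing at $\lambda$ are spanned by $q_a,q_b$. At $E=1$ the operator $U$ gives an element equal to $1$ at $\lambda$.

Let $h_1,\dots,h_M$ be the numbers in $a+\mathbb Z$ with $0\le h<a$ and $h\ne b$, so that $M\le a$. By the preceding remarks there are real $u_m,v_m$ such that

$$\pi_m=U-u_mQ_1-v_mQ_2=E^2\,q_{h_m}(\omega)/q_{h_m}(\lambda).$$

Put $\Pi_m=\pi_1\cdots\pi_m$, $\Pi_0=1$ and $\Pi=\Pi_M$. On $\lambda,\lambda'$ we have $\Pi=U^M$. On every other block of $C$ we have $\Pi=0$, because one of $l_1,|l_2|$ is some $h_m$. Telescoping gives

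$$U^M-\Pi=\beta_1Q_1+\beta_2Q_2,\qquad (\beta_1,\beta_2)=\sum_{m=1}^M(u_m,v_m)\,U^{M-m}\Pi_{m-1}. \tag{22}$$

Truncating the series of $(1-\xi)^{\pm1/2}$ gives real polynomials $\varphi,\psi,\rho,\tau$ in $\xi$, of degree $O(a)$, with

$$\varphi^2-\rho U^M=1-\xi,\qquad \varphi\psi+\tau U^M=1.$$

The odd operator $\Gamma=d_1+d_2+\tau(\beta_1d_1^++\beta_2d_2^+)$ satisfies $\Gamma^2=\tau(U^M-\Pi)$. With respect to the grading, form a matrix of Suslin's type [20]:

$$\mathcal D=\begin{pmatrix}\varphi&\Gamma\\ \Gamma&-\psi\end{pmatrix},\qquad \mathcal D\begin{pmatrix}\psi&\Gamma\\ \Gamma&-\varphi\end{pmatrix}=1-\tau\Pi. \tag{23}$$

On blocks other than $\lambda,\lambda'$ it has a polynomial inverse, hence a constant nonzero determinant. On $\lambda,\lambda'$ it equals $\varphi$.

Each irreducible finite-dimensional module of $\mathrm{Spin}(1,4)$ has an invariant nondegenerate Hermitian form, and its different $W_\omega$ are orthogonal. Therefore $\Pi$ and $\rho$ are self-adjoint. So is the operator

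$$\mathcal H=\begin{pmatrix}\Pi&\mathcal D^\dagger\\ \mathcal D&\rho\end{pmatrix}\quad\text{on }C\oplus C. \tag{24}$$

Its determinant is $\rho U^M-\varphi^2=\xi-1$ on the blocks $\lambda,\lambda'$, and a nonzero constant on all others.

By Horner's rule and $\Pi_m=\pi_m\Pi_{m-1}$, the field $\mathcal H\Psi$ is computed from $\Psi$ in $O(a)$ steps. Each step forms a new field in $C$ or $V\otimes C$ as a covariant expression of order at most one in earlier fields. (A second-order factor is applied by first forming the gradient.) Collecting the new fields into $\chi$, we have

$$\chi=T\chi+R\Psi,\qquad \mathcal H\Psi=S\chi,$$

where $R,S,T$ have order at most one and $T$ is strictly triangular. With multipliers $\zeta$, take the Lagrangian

$$\mathcal L=\operatorname{Re}\big[\langle\Psi,S\chi\rangle+\langle\zeta,\chi-T\chi-R\Psi\rangle\big]. \tag{25}$$

Its wave operator is $Z-B'(p)$, with $Z$ constant and $B'$ linear. The $(\chi,\zeta)$ part has constant nonzero determinant on each block, and its Schur complement is $\mathcal H$. Setting $E=0$ shows that $Z$ is invertible. Then $B=Z^{-1}B'$ is self-adjoint for the form $\langle\cdot,Z\,\cdot\rangle$.

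The determinant $\det(1-EB[\omega])$ equals $1$ for $\omega\ne\lambda,\lambda'$. It equals $1-E$ on $\lambda$ and $1+E$ on $\lambda'$ if $b>0$, and $1-E^2$ on $\lambda$ if $b=0$. Thus the equation is Lagrangian of type $\lambda$, with $O(a\dim C)=O(N_0)$ components.

We turn to the lower bound, for an arbitrary equation of type $\lambda$. Only finitely many types have $a<64$, so assume $a\ge64$. Below, the labels $l_j$ are taken in $a+\mathbb Z$ and the labels $L_i$ in $a+\frac12+\mathbb Z$. We use the following test.

*Let $S$ be a set of fields, $d$ of which do not contain $\lambda$, and suppose the others give a direct summand of $B[\lambda]$. If $A_S$ is nilpotent at $d+3$ points of the line $l_1=a$, or of the line $l_2=b$, then this summand is nilpotent.*

Indeed, by (8) the polynomial $\operatorname{tr}A_S^k$ has degree at most $k$ in each $l_j$. It therefore vanishes on the whole line for $1\le k\le d+2$, and in particular at $\lambda$. By property (b) of sect. 2, $A_S(\lambda)$ has at most $d+2$ nonzero eigenvalues, counted with multiplicity. Newton's identities then show that it has none.

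Call a field *heavy* if

$$\begin{aligned}&L_1>a,&& b/2<L_2<b&&\text{in the case }b\ge a/2,\\ &L_1>3a/4,&& b<L_2<5a/8&&\text{in the case }b<a/2.\end{aligned} \tag{26}$$

By (20), a heavy field has dimension at least $a^2(b+1)(a-b)/50$. Suppose there are fewer than $a/8-4$ heavy fields. We show that $B[\lambda]$ is then nilpotent.

Let $b\ge a/2$. Some value $k_2\in(b/2,b)$ is not the label $L_2$ of any heavy field. Let $S$ consist of the fields with $L_1>a>L_2>k_2$. It includes all fields containing $\lambda$, and its other members are heavy.

Consider the $2k_2>a/2$ points $(a,j)$ with $|j|<k_2$. Every field of $S$ contains such a weight. The remaining fields containing it have $L_2<k_2$, so no step connects them with $S$. Hence $A_S(a,j)$ is a direct summand of a nilpotent block. By the test, $B[\lambda]$ is nilpotent.

Let $b<a/2$. Choose $k_2\in(a/2,5a/8)$ and $k_1\in(7a/8,a)$ so that no heavy field has $L_2=k_2$ or $L_1=k_1$. Then $B[\lambda]$ is the direct sum of a part with $L_2>k_2$ and a part with $L_2<k_2$.

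For the first part, let $S$ consist of the fields with $L_1>a>L_2>k_2$. Here $d=0$. As before, $A_S$ is nilpotent at the points $(a,j)$ with $|j|<k_2$ and $j\ne\pm b$, so the test applies.

For the second part, let $S$ consist of the fields with $L_1>k_1$ and $b<L_2<k_2$. All are heavy, and all contain the weights $(j,b)$ with $3a/4<j<k_1$. A field outside $S$ which contains such a weight and is one step from $S$ would be heavy with $L_1=k_1$ or $L_2=k_2$. There is no such field, so $A_S(j,b)$ is a direct summand of a nilpotent block. There are at least $a/8-1>d+3$ such points, so the test applies again.

In both cases $B[\lambda]$ is nilpotent, although it has the eigenvalue $1$. Thus there are at least $a/8-4\ge a/16$ heavy fields, and

$$\dim F\ge N_0/800\qquad(a\ge64). \tag{27}$$

This proves C. The same arguments show that the least number of irreducible Lorentz fields is of order $s+t+1$.

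Some questions remain open. We have not determined the best constants in C, nor shown that a single equation attains both the least index and the optimal order of size. The representations with $P^2<0$, also considered in ref. [1], are not treated here.
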